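\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pD}{{}^{p}\mathrm{D}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\newcommand{\triend}{\hfill$\triangle$}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
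\newtheorem{example}[theorem]{Example}

\title[A Lefschetz theorem and framed sheaves]{A Lefschetz theorem for moduli of sheaves and the cohomology of framed moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in the moduli space of $\mu$-stable sheaves on a complex projective surface, the sheaves which are singular at a given point satisfy a Lefschetz hyperplane theorem for all perverse sheaves, in a range of degrees that grows with $c_2$. We apply it to sheaves framed along a big and nef curve $D$ in an arbitrary surface $X$. For every framing bundle and large $c_2$ their moduli space is irreducible and normal, and in a growing range its rational cohomology ring is that of the Hilbert scheme of points of $X\setminus D$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Framed sheaves entered algebraic geometry through Donaldson's description of instantons on $S^4$ as bundles on $\mathbb{CP}^2$ trivialized along a line \cite{Do}. The moduli space $\mathcal{M}(r,n)$ of torsion free sheaves with such a trivialization is smooth and connected, and $\mathcal{M}(1,n)$ is the Hilbert scheme of $n$ points of $\C^2$. The formula for its Betti numbers \cite{NY} shows that each of them becomes independent of both $r$ and $n$ as $n$ grows.

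Huybrechts and Lehn \cite{HL1} constructed moduli spaces of framed sheaves on arbitrary projective manifolds, and Bruzzo and Markushevich \cite{BM} treated sheaves on a surface $X$ with a prescribed restriction $F$ to a big and nef curve $D$. Sala \cite{Sa} proved the Mehta--Ramanathan theorems for framed sheaves, and pointed out that the geometry of these moduli spaces had still to be studied. The results known to us on their topology concern special pairs $(X,D)$ with a torus action; see for instance \cite{Ne,BPT,Ab}.

Here we determine the cohomology in low degrees for every pair $(X,D)$ and every $F$. Let $(X,H)$ be a smooth complex polarized surface, $D$ an effective, big and nef divisor, and $U=X\setminus D$. The divisor may be singular, reducible or nonreduced. Let $F$ be any vector bundle of rank $r\geq 2$ on $D$, and $L$ a line bundle on $X$ with $L|_D\cong\det F$. Denote by $N_n$ the moduli space of pairs $(E,\alpha)$, where $E$ is a $\mu$-stable sheaf with $\det E\cong L$ and $c_2(E)=n$, and $\alpha\colon E|_D\to F$ is an isomorphism.

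\begin{theoremA}
For $n\gg0$ the scheme $N_n$ is a nonempty, irreducible, normal local complete intersection of the expected dimension. For every $k$ and $n\gg0$, the ring $H^*(N_n,\Q)$ is freely generated in degrees $\leq k$ by the tautological classes, and in these degrees it is isomorphic to the cohomology ring of the Hilbert scheme $U^{[n]}$. In particular, if $b_p$ denotes the $p$-th Betti number of $U$, then
\begin{equation}\label{eq:series}
\lim_{n\to\infty}\sum_k b_k(N_n)z^k=\prod_{i\geq1}\frac{(1+z^{2i-1})^{b_1}(1+z^{2i+1})^{b_3}}{(1-z^{2i})^{b_2+1}}.
\end{equation}
\end{theoremA}

Thus the limit depends only on the open surface. It does not depend on the rank, the polarization, the determinant or the framing bundle, which may be arbitrarily unstable.

For the unframed moduli spaces $M_n$, irreducibility for large $n$ is due to Gieseker--Li \cite{GL} and O'Grady \cite{OG}. Li \cite{Li} computed $b_1$ and $b_2$ in rank two. Coskun and Woolf \cite{CW} conjectured that all Betti numbers stabilize, and proved this for a class of rational surfaces. Statements of this kind about $M_n$ do not by themselves control $N_n$. Indeed $N_n$ is a fibre, possibly a very special one, of the restriction map to the stack of bundles on $D$, and this map is neither proper nor everywhere defined. What we need is a statement about $M_n$ with arbitrary coefficients. This is our main result.

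\begin{theoremB}
Let $x\in X$, and let $\partial_x\subset M_n$ be the locus of sheaves that are not locally free at $x$. There are smooth open subsets $V_n\subset M_n$, whose complements have codimension tending to infinity, with the following property. For every $k$ there is $n_0$ such that, for all $n\geq n_0$ and all perverse sheaves $\cP$ on $V_n$, the restriction map
\[
H^i(V_n,\cP)\longrightarrow H^i(V_n\cap\partial_x,\cP)
\]
is an isomorphism for $i\leq k-\dim V_n$.
\end{theoremB}

For example, if $Z\subset V_n$ is any closed local complete intersection of codimension at most $c$, then $H^i(Z)\cong H^i(Z\cap\partial_x)$ for $i\leq k-c$. The closest earlier results are O'Grady's theorem that closed subsets of small codimension contain sheaves which are not locally free \cite{OG}, and Li's comparison of $M_n$ with its boundary, in rank two, in degrees at most two and with constant coefficients \cite{Li}.

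We take from \cite{OG,Li} the idea of using determinant sections to reach sheaves that are unstable on a curve, and of moving these by elementary transformations. The new element is an induction on the cohomological degree within a class of complexes, which we call deep. The class is stable under the correspondences involved, and this spares us any study of the singularities or the intersections of the unstable strata. The last step in the proof of Theorem A adapts the principle that families of sheaves become standard once many singular points are added. It goes back to Taubes \cite{Ta} and is also used in the proofs of irreducibility.

The argument gives no effective value of $n_0$. Theorem A is proved only with rational coefficients and only for $\mu$-stable underlying sheaves, and its proof uses that $D\neq0$.

Sections \ref{sec:prel} to \ref{sec:taut} contain the tools, and the two theorems are proved in Section \ref{sec:main}.

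\subsection*{Conventions}

We work over $\C$ and fix $(X,H)$ and $r\geq2$. For a line bundle $L$, we write $\overline{M}_n=\overline{M}_n(L)$ for the Gieseker moduli space of sheaves of rank $r$, determinant $L$ and second Chern class $n$, and $M_n$ for its $\mu$-stable part. The expected dimension is
\[
d_n=2rn-(r-1)L^2-(r^2-1)\chi(\cO_X).
\]
Universal sheaves exist \'etale locally on $M_n$. Every construction in which we use one is either local or independent of its choice. A subscript $0$ denotes the traceless part. For a torsion free sheaf $E$ and $p\in X$ we put
\[
s_p(E)=\dim E\otimes\C_p-r=\dim\Tor_1(E,\C_p)=\dim\Ext^1(\C_p,E).
\]
Thus $\partial_x=\{s_x\geq1\}$.

A \emph{complex} is a bounded, algebraically constructible complex of vector spaces over a fixed field. The field is arbitrary in Theorem B, and is $\Q$ whenever framed sheaves are involved. We write $\D^{\geq w}$ for the usual $t$-structure and $\pD^{\geq w}$ for the perverse one. The constant sheaf on a smooth variety of dimension $d$ lies in $\pD^{\geq d}$.

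\subsection*{Notation}

Most objects come in sequences indexed by $n$, and we often drop the index. The words \emph{bounded} and \emph{constant} mean independent of $n$. A sequence of constructible sets $Z_n$ is \emph{negligible} if $2rn-\dim Z_n\to\infty$. A sequence of open subsets is \emph{large} if the complements are negligible. Examples end with $\triangle$.

\section{Preliminaries on moduli spaces}\label{sec:prel}

In this section we list the known results that we use, and we single out open subsets of $M_n$ on which deformations are unobstructed.

\begin{theorem}\label{thm:known}
\mbox{}
\begin{itemize}
\item[(a)] We have $\dim\overline{M}_n\leq 2rn+\mathrm{const}$. For each $e\geq0$, the set of $E\in\overline{M}_n$ which have a subsheaf $E'$ with $0<\rk E'<r$ and $\mu(E')\geq\mu(E)-e$ is negligible.
\item[(b)] For each line bundle $A$ there is $\lambda<2r$ such that the set of $E\in M_n$ with $\Hom(E,E\otimes A)_0\neq0$ has dimension at most $\lambda n+\mathrm{const}$.
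\item[(c)] The scheme of quotients of length $\ell$ of a vector bundle of rank $r$ on $X$ has dimension at most $(r+1)\ell$.
\item[(d)] The Donaldson determinant line bundle $\mathcal{L}_1$ on $\overline{M}_n$ is semiample. Two $\mu$-stable sheaves in the same fibre of the associated contraction $\pi\colon\overline{M}_n\to M_n^{U}$ have isomorphic double duals.
\item[(e)] Let $C\in|aH|$ be smooth. There are finitely many sections of a positive power of $\mathcal{L}_1$, their number being independent of $n$, whose common zeros in $M_n$ are the sheaves $E$ for which $E|_C$ is not a semistable vector bundle.
\end{itemize}
\end{theorem}

For (a) and (b) see \cite{OG}, \cite[Theorem 1.1]{OG2} and \cite[Chapter 9]{HL}. For (c) see \cite[Theorem 6.A.1]{HL}, and for (d) see \cite[Section 8.2]{HL}. The sections in (e) are powers of the determinants of the complexes $R\Gamma(E|_C\otimes G)$, where $G$ is a vector bundle on $C$ and $\chi(E|_C\otimes G)=0$; see \cite[Sections 8.1, 8.2]{HL}. By \cite{Fa}, $E|_C$ is a semistable bundle if and only if one of these complexes is acyclic. Finitely many $G$ suffice, because semistable bundles of given rank and degree on $C$ are bounded.

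Let $\ell(E)$ be the length of $E^{\vee\vee}/E$. By (a) and (c),
\begin{equation}\label{eq:length}
\dim\{E\in M_n \mid \ell(E)=\ell\}\leq 2rn-(r-1)\ell+\mathrm{const}.
\end{equation}

\begin{definition}
Let $\Gamma\geq0$ be a divisor. A large open subset $V\subset M_n$ is $\Gamma$\emph{-good} if every $E\in V$ satisfies
\[
H^2(\mathcal{E}nd_0(E^{\vee\vee}))=H^2(\mathcal{E}nd_0(E^{\vee\vee})(-\Gamma))=0
\]
and $\mu(E')<\mu(E)-\Gamma\cdot H$ for all $E'\subset E$ with $0<\rk E'<r$. If $\Gamma=0$ we call $V$ \emph{good}.
\end{definition}

Every large open subset contains a $\Gamma$-good one. Indeed we may take $\lambda\geq r+1$ in (b). By Serre duality, the sheaves with $\ell(E)=\ell$ that violate the first condition then form a set of dimension at most $\lambda(n-\ell)+(r+1)\ell+\mathrm{const}\leq\lambda n+\mathrm{const}$. The second condition is handled by (a).

Let $\mathfrak{C}_\Gamma$ be the stack of coherent sheaves of finite projective dimension on $\Gamma$, endowed with an isomorphism between their determinant and $L|_\Gamma$. A minimal free resolution of $E$ at a point $p$ extends to neighbouring sheaves. By evaluating its differential at $p$ we get, \'etale locally near $E$, a morphism from $M_n$ to the space $\mathrm{Mat}_p$ of matrices of size $(s_p(E)+r)\times s_p(E)$. The function $s_p$ is the dimension of the kernel of this matrix.

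\begin{lemma}\label{lem:smooth}
Let $V$ be $\Gamma$-good, and let $p_1,\dots,p_t$ be distinct points outside $\Gamma$. Then $V$ is smooth of dimension $d_n$, and the locally defined morphism $V\to\mathfrak{C}_\Gamma\times\prod_i\mathrm{Mat}_{p_i}$ is smooth. In particular the locus $\{s_{p_i}=s_i \text{ for all } i\}$ has codimension at least $\sum_i s_i(s_i+r)$.
\end{lemma}

\begin{proof}
The sheaves $\mathcal{E}nd(E^{\vee\vee})/\mathcal{E}nd(E)$ and $\mathcal{E}xt^1(E,E)$ have finite length, and $\mathcal{E}xt^2(E,E)=0$. By the local-to-global spectral sequence, $\Ext^2(E,E(-\Gamma))_0=0$ and $\Ext^1(E,E(-\Gamma))_0$ surjects onto $\bigoplus_i\mathcal{E}xt^1(E,E)_{p_i}$. These two groups are the obstruction space and the tangent space of $V$ relative to $\mathfrak{C}_\Gamma$. Moreover $\mathcal{E}xt^1(E,E)_p$ surjects onto $\Hom(\Tor_1(E,\C_p),E\otimes\C_p)=\mathrm{Mat}_p$. The smoothness of $V$ is the case $\Gamma=0$.
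\end{proof}

Now let $D$, $F$ and $L$ be as in the introduction. Since $D$ is big and nef, $H^1(\cO_X(-D))=0$ and $H^0(\cO_D)=\C$. A pair $(E,\alpha)\in N_n$ is a $\mu$-stable framed sheaf for any parameter $0<\delta_1<1/r$. Hence $N_n$ is a fine quasi-projective moduli space \cite{HL1}. Its tangent space is $\Ext^1(E,E(-D))_0$ and its obstructions lie in $\Ext^2(E,E(-D))_0$; see \cite{HL1} and \cite[Section 4]{BM}. Therefore $N_n$ is locally the zero scheme of $e$ functions on a smooth variety of dimension $e+\nu_n$, for some $e$, where
\[
\nu_n=d_n+(r^2-1)\chi(\cO_D)
\]
is the expected dimension. The nonempty fibres of the forgetful map $N_n\to M_n$ are isomorphic to $\mathrm{Aut}(F)/\C^*$. For $x\in U$ and $j\in\mathbb{Z}$ we put
\[
N_n^j=N_n^j(x)=\{(E,\alpha)\in N_n\mid s_x(E)\geq j\}.
\]

\section{Deep complexes}

In this section we introduce the complexes on which the induction runs. They are those whose cohomology in low degrees is unaffected by negligible subsets.

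We say that $g\colon Y'\to Y$ has \emph{virtual dimension at least} $v$ if, \'etale locally, $Y'$ is the zero set of $e$ functions on a scheme which is smooth over $Y$ of relative dimension at least $e+v$. By considering its graph, one sees that a morphism of smooth varieties has virtual dimension at least $\dim Y'-\dim Y$. We use the following properties of a complex $\cK\in\pD^{\geq w}(Y)$; see \cite[2.2, 4.1, 4.2]{BBD}.
\begin{itemize}
\item[(P1)] If $Z\subset Y$ is locally closed, the local cohomology of $\cK$ along $Z$ vanishes in degrees less than $w-\dim Z$. In particular $\cK\in\D^{\geq w-\dim Y}$.
\item[(P2)] If $g\colon Y'\to Y$ has virtual dimension at least $v$, then $g^*\cK\in\pD^{\geq w+v}$.
\item[(P3)] If the fibres of $h\colon Y\to B$ have dimension at most $t$, then $Rh_*\cK\in\pD^{\geq w-t}$.
\item[(P4)] If $h\colon Y\to B$ is separated and $Y$ is a union of $a$ open subsets that are affine over $B$, then $Rh_!\cK\in\pD^{\geq w-a}\subset\D^{\geq w-a-\dim B}$.
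\end{itemize}
The last one is Artin's vanishing theorem combined with the Mayer--Vietoris resolution.

\begin{definition}
A sequence of complexes $\cG_n$ on schemes $Y_n$, uniformly bounded below, is \emph{deep} if, for every negligible sequence of closed subsets $Z_n\subset Y_n$ and every $k$, we have $\cH^k_{Z_n}(\cG_n)=0$ for $n\gg0$. A sequence of morphisms $Y'_n\to Y_n$ is \emph{tame} if preimages of negligible subsets are negligible.
\end{definition}

A sequence of morphisms is tame provided that, for every $a$, its fibres have bounded dimension outside a subset of $Y'_n$ of dimension at most $2rn-a$. For instance, $\pi|_{M_n}$ is tame by \eqref{eq:length} and Theorem \ref{thm:known}(c), (d).

\begin{lemma}\label{lem:deep}
\mbox{}
\begin{itemize}
\item[(a)] A sequence $\cG\in\D^{\geq0}$ is deep if and only if for every $k$ there are a constant $c$ and, for $n\gg0$, a distinguished triangle
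\begin{equation}\label{eq:triangle}
\cR\longrightarrow\cG\longrightarrow\cK\longrightarrow\cR[1],\qquad \cR\in\D^{>k},\quad \cK\in\pD^{\geq d_n-c}.
\end{equation}
\item[(b)] If $\cG$ is deep and $Y'\subset Y$ is large, then $H^k(Y,\cG)\cong H^k(Y',\cG)$ for $n\gg0$.
\item[(c)] Deep complexes are preserved by shifts and cones, by $Rg_*$ for tame $g$, and by $g^*$ if the virtual dimension of $g$ is bounded below.
\end{itemize}
\end{lemma}

\begin{proof}
The condition in (a) is sufficient by (P1). Conversely, let $\cG$ be deep. Choose Whitney stratifications adapted to the $\cG_n$, and let $Z^c_n$ be the union of the strata of dimension less than $d_n-c$. For some $c$, the local cohomology along $Z_n^c$ vanishes in degrees $\leq k$ for all $n\gg0$. Otherwise we could pick counterexamples with $c\to\infty$ along a subsequence of the $n$, and obtain a negligible sequence contradicting deepness. Let $\iota$ be the inclusion of the complement of $Z^c_n$. The local cohomology of $\iota^*\cG$ along each stratum lies in $\D^{\geq0}$, and these strata have dimension at least $d_n-c$. So $\iota^*\cG\in\pD^{\geq d_n-c}$, and we take $\cK=R\iota_*\iota^*\cG$.

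Part (b) and the first assertion of (c) are immediate. For direct images use $R\Gamma_Z\,Rg_*=Rg_*\,R\Gamma_{g^{-1}Z}$. For inverse images use (a) and (P2).
\end{proof}

The locus $\partial_x$ is not given locally by a bounded number of equations, so it needs a separate argument.

\begin{lemma}\label{lem:boundary}
If $V$ is good and $\cP$ is deep on $V$, then $\cP|_{V\cap\partial_x}$ is deep.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:deep}(a) we may assume that $\cP\in\pD^{\geq d_n-c}$. The maximal minors of a generic $(s+r)\times s$ matrix generate a graded ring of dimension $rs+1$. By Noether normalization, $\partial_x$ is the zero set of $rs+1$ functions near a point where $s_x=s$. Let $Z\subset V\cap\partial_x$ be closed of codimension $b_n\to\infty$ in $V$. By Lemma \ref{lem:smooth}, (P1) and (P2), the local cohomology of $\cP|_{V\cap\partial_x}$ along $Z\cap\{s_x=s\}$ vanishes in degrees less than
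\[
\max\{b_n,s(s+r)\}-rs-1-c=\max\{b_n-rs,s^2\}-1-c.
\]
This tends to infinity with $n$, uniformly in $s$.
\end{proof}

\section{Elementary transformations along a curve}

In this section we show that a deep complex vanishing on $\partial_x$ has no cohomology in low degrees on the space of sheaves endowed with a destabilizing subsheaf along a curve through $x$. The geometric mechanism is that of \cite{OG}.

Let $C\subset X$ be a smooth connected curve of genus $g$ through $x$, let $0<\rho<r$, and let $e_\rho$ be the least integer greater than $\rho\,(L\cdot C)/r$. For a $C$-good $V\subset M_n$ let
\[
q\colon Y=Y_{C,\rho}\longrightarrow V
\]
be the projective morphism whose fibre over $E$ parametrizes the subsheaves $S\subset E|_C$ of rank $\rho$ and degree $e_\rho$. We put $T=E|_C/S$. Both $S$ and $T$ may have torsion.

\begin{proposition}\label{prop:curve}
The morphism $q$ is tame and its virtual dimension is bounded below. For all $k,c\geq0$ there is a number $c_0$, depending only on $k$, $c$ and $r$, with the following property. If $C^2+1-g\geq c_0$, and $\cG$ is a complex on $V$ which vanishes on $\partial_x$ and fits into a triangle \eqref{eq:triangle}, then $H^k(Y,q^*\cG)=0$ for $n\gg0$.
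\end{proposition}

\begin{proof}
\emph{Step 1:} we describe $Y$.

Extensions of sheaves on $C$ are unobstructed. So, by Lemma \ref{lem:smooth}, $Y$ is smooth over the stack of pairs $(S,T)$ with $\det S\otimes\det T\cong L|_C$. In particular $Y$ is smooth of dimension $y_n=d_n+\chi(S,T)$, and $q$ has virtual dimension at least $\chi(S,T)$.

Let $\tau>0$. In the stack of sheaves of given positive rank and degree on $C$, the sheaves with torsion of length at least $\tau$ have codimension at least $\tau$, and only finitely many Harder--Narasimhan strata have codimension less than $\tau$. These loci are invariant under $\mathrm{Pic}^0(C)$, so the condition on the determinants does not change their codimension. Hence there is an open subset $Y'\subset Y$, with complement of codimension at least $\tau$, on which $S$ and $T$ range in bounded families and have torsion of length less than $\tau$. On $Y'$ the sheaves $E|_C$ are bounded, so the fibres of $q$ have bounded dimension. As $\tau$ is arbitrary, $q$ is tame.

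From now on $\tau=k+c+1$. By (P2) we have $q^*\cK\in\pD^{\geq y_n-c}$. By (P1),
\begin{equation}\label{eq:excise}
\cH^i_Z(q^*\cG)=\cH^i_Z(q^*\cK)=0\qquad\text{if } i\leq k \text{ and } \operatorname{codim}_YZ\geq\tau.
\end{equation}

\emph{Step 2:} we fibre an open part of $Y$ in Quot schemes.

Let $E^+\subset E(C)$ be the preimage of $S^+=S\otimes\cO_X(C)$. There are exact sequences
\[
0\to E\to E^+\to S^+\to0,\qquad 0\to T\to E^+|_C\to S^+\to0 .
\]
Giving $(E,S)$ is the same as giving $E^+$ together with the quotient $S^+$ of $E^+|_C$. We have $\det E^+=L(\rho C)$, and $c_2(E^+)-n$ is constant. Since $V$ is $C$-good, $E^+$ is $\mu$-stable. Let $f\colon Y\to M^+$ be the resulting morphism to the moduli space of such sheaves.

Choose a $C$-good subset $V^+\subset M^+$. Choose also a bounded open substack $\mathfrak{B}$ of sheaves on $C$ with torsion of length at most $2\tau$, which contains the sheaves $E^+|_C$ coming from $Y'$. Let $B'\subset V^+$ be the open subset where $E^+|_C\in\mathfrak{B}$, and consider over $B'$ the relative Quot scheme of all quotients of $E^+|_C$ with the rank and degree of $S^+$. The corresponding kernels $E\subset E^+$ are $\mu$-stable and their restrictions to $C$ are bounded. So this Quot scheme maps to $M_n$ with fibres of bounded dimension, and its points with $E\notin V$ form a negligible closed set. We remove its image from $B'$ and call the result $B$.

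Then $Y_B=f^{-1}(B)$ is the whole relative Quot scheme over $B$, and is proper over $B$. The set $Y'\setminus Y_B$ is negligible, since the fibres of $f$ on $Y'$ have bounded dimension. Thus $Y\setminus Y_B$ has codimension at least $\tau$ for $n\gg0$. By \eqref{eq:excise} it is enough to prove that $R^if_*q^*\cG=0$ on $B$ for $i\leq k$. The dimension count of Step 1, applied to $V^+$, gives
\begin{equation}\label{eq:fibre}
y_n-\dim B=\chi(T,S^+)=\rho(r-\rho)\bigl(\mu(S)-\mu(T)+C^2+1-g\bigr)\geq c_0 .
\end{equation}

\emph{Step 3:} we apply Artin's theorem along the fibres.

The question is \'etale local on $B$. Choose $m\gg0$ and a family of surjections $\cO_C^{\,b}\to E^+(mH)|_C$. The fibre of $E^+|_C$ at $x$ has dimension at most $r+2\tau$, so we may assume that it is generated by the first $r+2\tau$ sections. For a subset $u\subset\{1,\dots,b\}$ with $\rho$ elements, the map $\cO_C^{\,u}\to S^+(mH)$ has a determinant $\sigma_u$. This is a section of $\det(S^+(mH))$, and it is nonzero at $p$ exactly when the map is an isomorphism near $p$.

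Let $\mathbf{P}$ be the projective bundle over the appropriate component of $\mathrm{Pic}(C)$ which parametrizes line bundles with a nonzero tuple of sections $(\sigma_u)_u$. We obtain a proper morphism $\phi\colon Y_B\to B\times\mathbf{P}$. The open subset $\mathbf{P}_u=\{\sigma_u(x)\neq0\}$ is a vector bundle over a symmetric power of $C\setminus\{x\}$, hence it is affine. Let $O$ be the union of the sets $B\times\mathbf{P}_u$ with $u\subset\{1,\dots,r+2\tau\}$. Outside $\phi^{-1}(O)$ the sheaf $S\subset E|_C$ has torsion at $x$, so that $E\in\partial_x$. Therefore $R\phi_*q^*\cG$ vanishes outside $O$. If $h\colon O\to B$ is the projection, this gives
\[
Rf_*q^*\cG=Rh_!\bigl(R\phi_*q^*\cG|_O\bigr).
\]

Let $Y^\circ\subset Y_B$ be the open subset on which the torsion of $S$ has length less than $\tau$. A point of $B\times\mathbf{P}$ determines the quotient $S^+$ modulo torsion. The torsion of $S^+$ is then a quotient of a fixed subsheaf of $E^+|_C$, and this subsheaf is locally generated by $r+2\tau$ elements. So the fibres of $\phi|_{Y^\circ}$ have dimension at most $t=\tau(r+2\tau)$. By (P3),
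\[
\cK'=R(\phi|_{Y^\circ})_*\,q^*\cK\in\pD^{\geq y_n-c-t}.
\]
By \eqref{eq:triangle} and \eqref{eq:excise}, there is a triangle $\cR'\to R\phi_*q^*\cG\to\cK'$ with $\cR'\in\D^{>k}$. By (P4) and \eqref{eq:fibre}, the proposition holds with $c_0=k+c+t+2^{r+2\tau}+1$.
\end{proof}

\section{Elementary transformations at points}

The previous section gives nothing for a sheaf whose restriction to $C$ fails to be semistable only because of torsion. In this section we move many singular points at once. We gain just one cohomological degree, which is all that the induction requires.

Let $C_1,\dots,C_K$ be distinct smooth connected curves through $x$, no three of which meet outside $x$. For a good $V\subset M_n$, let $Y=Y_{C_1,\dots,C_K}$ be the scheme of chains of torsion free sheaves
\[
E_0\subset E_1\subset\dots\subset E_K,\qquad E_0\in V,\quad E_a/E_{a-1}\cong\C_{p_a},\quad p_a\in C_a .
\]
The two ends of the chain define morphisms $q\colon Y\to V$ and $f\colon Y\to M_{n-K}$.

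\begin{proposition}\label{prop:points}
The morphism $q$ is proper and tame, and has virtual dimension at least $-rK$. There is a good subset $B\subset M_{n-K}$ such that $Y_B=f^{-1}(B)$ is large in $Y$ and $f\colon Y_B\to B$ is proper and tame.

Let $\cG\in\D^{\geq0}$ be a deep complex on $V$ which vanishes on $\partial_x$ and fits into a triangle \eqref{eq:triangle} with $k\geq0$. If $K>2c$, then the complex $Rf_*q^*\cG$ on $B$ is deep, vanishes on $\partial_x$ and lies in $\D^{\geq1}$.
\end{proposition}

\begin{proof}
\emph{Step 1:} we study the two projections.

Let $0\to A_1\to A_0\to E_{a-1}\to0$ be a locally free resolution in families. The choices of $E_a$ correspond to pairs consisting of a point $p\in C_a$ and a line in the kernel of $A_1\otimes\C_p\to A_0\otimes\C_p$. They form the zero locus of a section of a bundle of rank $\rk A_1+r$ on a smooth projective scheme of relative dimension $\rk A_1$. Hence $q$ is proper, of virtual dimension at least $-rK$. In the other direction, the choices of $E_{a-1}$ form the projective scheme $\mathbb{P}(E_a|_{C_a})$.

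Put $s(E)=\max_ps_p(E)$. Each step of a chain changes $s_p$ by at most one. So the fibres of $q$ and $f$ through a chain have dimension at most $K(s+K+r)$, where $s$ may be taken to be either $s(E_0)$ or $s(E_K)$. In a good set the locus $\{s(E)=s\}$ has codimension at least $s^2-2$, by Lemma \ref{lem:smooth}. The first bound is linear in $s$ and the second is quadratic. It follows that both projections are tame on the scheme of chains whose bottom lies in a given good set, and also on the scheme of chains whose top does.

Take a good $B'\subset M_{n-K}$. The chains with $E_K\in B'$ and $E_0\notin V$ form a negligible closed set. We let $B$ be the complement of its image in $B'$. This proves the first part.

By Lemma \ref{lem:deep}(c), $Rf_*q^*\cG$ is deep. If $E_K$ is singular at $x$ then so is $E_0$. By proper base change, $Rf_*q^*\cG$ vanishes on $\partial_x$.

\emph{Step 2:} we prove that $f_*\cH^0(q^*\cG)=0$.

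Suppose that $\cH^0(q^*\cG)$ has a nonzero section over $f^{-1}(\Omega)$, where $\Omega\subset B$ is open in the classical topology. Its support $\Sigma$ is a closed analytic subset, which is a union of connected components of strata. We have $q^*\cK\in\pD^{\geq d_n-rK-c}$ by (P2). So (P1) gives
\begin{equation}\label{eq:support}
\dim\Sigma\geq d_n-rK-c=d_{n-K}+rK-c .
\end{equation}
On $\Sigma$ the sheaf $E_0$ is locally free at $x$, hence $p_a\neq x$ for all $a$. The fibres of $\Sigma\to\Omega$ are compact and the curves $C_a\setminus\{x\}$ are affine. Therefore $(p_1,\dots,p_K)$ takes finitely many values on each of these fibres.

Stratify $\Sigma$ according to the coincidences among the $p_a$ and the numbers $s_{p_a}(E_K)$. On a stratum, let $\sigma$ be the sum of the numbers $s_p(E_K)$ over the distinct points $p$ among the $p_a$. Each of these points varies on a curve, and $s(s+r)-1\geq2s$ for $s\geq1$. By Lemma \ref{lem:smooth}, the image of the stratum in $\Omega$ has dimension at most $d_{n-K}-2\sigma$.

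Now fix $E_K$ and the points, and build the chain from the top. The sheaf $E_{a-1}$ varies in a projective space of dimension $r-1+s_{p_a}(E_a)$. A point $p\neq x$ occurs at most twice among the $p_a$. At its first occurrence $s_p(E_a)=s_p(E_K)$, and at its second $s_p(E_a)\leq s_p(E_K)+1$. There are at most $K/2$ second occurrences. So the fibres of the stratum have dimension at most $(r-1)K+2\sigma+K/2$. Altogether
\[
\dim\Sigma\leq d_{n-K}+rK-K/2,
\]
which contradicts \eqref{eq:support}.
\end{proof}

\section{Tautological classes}\label{sec:taut}

In this section we return to framed sheaves. We define the tautological classes and prove that they are independent in low degrees. We also describe a family of framed sheaves whose cohomology they generate.

Let $\TT$ be the free graded-commutative $\Q$-algebra on symbols $\kappa_i(\gamma)$ of degree $2i-4+\deg\gamma$, linear in $\gamma$, where $i\geq2$ and $\gamma\in H^*(U)$. The symbol $\kappa_2(1)$, of degree zero, is omitted. The Poincar\'e series of $\TT$ is the right-hand side of \eqref{eq:series}.

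Let $\mathcal{E}$ be a family of framed sheaves parametrized by $Y$, and let $E_*$ be a fixed framed sheaf. The framings turn $[\mathcal{E}]-[E_*]$ into a class in the topological $K$-theory of the pair $(Y\times X,Y\times D)$. Its Chern character lies in $H^*(Y)\otimes H_c^*(U)$. By pairing $\mathrm{ch}_i$ with $\gamma$ we get a class $\kappa_i(\gamma)\in H^*(Y)$. This defines a homomorphism
\[
\kappa\colon\TT\longrightarrow H^*(Y),
\]
which does not depend on $E_*$. The classes in its image are called \emph{tautological}, and we write $Q^k(Y)=H^k(Y)/\kappa(\TT^k)$. The definition also applies in rank one, to the universal ideal sheaf on $U^{[\ell]}$.

\subsection*{Extensions}

Let $A=\cO_X(-mH)^{\oplus(r-1)}$ and $L'=L\otimes(\det A)^{-1}$. We take $m$ so large that $\mu(A)<L\cdot H/r$, that $\Hom(L',A(-D))=0$, and that there is an exact sequence
\begin{equation}\label{eq:onD}
0\longrightarrow A|_D\stackrel{\sigma_0}{\longrightarrow}F\longrightarrow L'|_D\longrightarrow0 ,
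\end{equation}
which we fix. Put $J=L'\otimes\omega_X(mH+D)$. Let $P_n$ be the space of extensions
\[
0\longrightarrow A\longrightarrow E\longrightarrow I_Z\otimes L'\longrightarrow0,\qquad Z\in U^{[\ell]},\quad H^0(I_Z\otimes J)=0,
\]
together with an identification of their restriction to $D$ with \eqref{eq:onD}. Here $\ell=n+\mathrm{const}$ is determined by $c_2(E)=n$. Let $P_n^s\subset P_n$ be the open subset where $E$ is $\mu$-stable.

\begin{lemma}\label{lem:ext}
Fix $m$ and $k$. For $n\gg0$ the map $H^i(U^{[\ell]})\to H^i(P^s_n)$ is an isomorphism for $i\leq k$, and it identifies the tautological classes on the two spaces. In particular $N_n\neq\emptyset$.
\end{lemma}

\begin{proof}
The subschemes of length $j$ supported at a given point form a family of dimension $j-1$. So the subschemes lying on a curve of $|J|$ have codimension at least $\ell-\mathrm{const}$ in the smooth variety $U^{[\ell]}$. For the other $Z$, Serre duality gives $\Ext^2(I_Z\otimes L',A(-D))=0$. Hence $P_n$ is an affine bundle over this open set, with fibres modelled on $\Ext^1(I_Z\otimes L',A(-D))$. The relative Chern character of $E$ is that of $I_Z$ multiplied by $\mathrm{ch}(L')$, which proves the assertion on tautological classes. It remains to show that the codimension of $P_n\setminus P^s_n$ tends to infinity.

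Let $E'\subset E$ be saturated, with $0<\rk E'<r$ and $\mu(E')\geq\mu(E)$. Then $E'\not\subset A$, so the image of $E'$ in $L'$ has finite colength in $L'(-\Gamma)$ for some divisor $\Gamma\geq0$. The sheaf $A'=A\cap E'$ is saturated in $A$ and has rank at most $r-2$. The slope inequality bounds $\deg A'$ from below and $\Gamma\cdot H$ from above. By Grothendieck's lemma, the pairs $(A',\Gamma)$ lie in a family of bounded dimension.

Fix such a pair. Let $z$ be a reduced point of $Z$, outside $\Gamma$, at which $A/A'$ is locally free. Near $z$ the torsion free sheaf $E/E'$ contains $A/A'$ with finite colength, so the two coincide. Hence the local extension class, which lies in $\mathcal{E}xt^1(I_Z\otimes L',A)_z\cong A\otimes\C_z$, maps to zero in $(A/A')\otimes\C_z$. The cokernel of the map from $\Ext^1(I_Z\otimes L',A(-D))$ to the sum of the local groups embeds into $H^2(A(-D)\otimes L'^{-1})$. Thus, if $Z$ has $a$ such points, the extension satisfies at least $a-\mathrm{const}$ independent conditions. On the other hand, the subschemes $Z$ with exactly $a$ such points have codimension at least $(\ell-a)/2$. So $P_n\setminus P_n^s$ has codimension at least $\ell/2-\mathrm{const}$.
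\end{proof}

\subsection*{Independence}

\begin{lemma}\label{lem:indep}
Fix $k$, $j$ and $x\in U$. For $n\gg0$ and in degrees $\leq k$, the map $\kappa\colon\TT\to H^*(N_n^j)$ is injective, and the map $\kappa\colon\TT\to H^*(U^{[n]})$ is bijective.
\end{lemma}

\begin{proof}
Start from one $\mu$-stable framed sheaf, or from $\cO_X$ in the case of the Hilbert scheme. By passing to subsheaves of finite colength we obtain framed sheaves $E_0$ with $s_x(E_0)\geq j+k$ and with any sufficiently large second Chern class.

Fix $t>2k$. For general points $u_1,\dots,u_k\in U$, consider the subsheaf $\mathfrak{m}_{u_1}^t\cdots\mathfrak{m}_{u_k}^tE_0$. By resolving the corresponding rational map from $U^k$ to the Quot scheme of $E_0$, we get a smooth variety $Y_0$, proper and birational over $U^k$, and a family of framed sheaves on it. By semicontinuity, every member has $s_x\geq j+k$ and has a fibre of dimension greater than $t$ at each $u_a$. Let $Y\to Y_0$ parametrize the successive choices of a subsheaf of colength one at $u_1$, then at $u_2$, and so on. Each choice lowers the dimensions of the fibres of the sheaf by at most one. So we get a morphism from $Y$ to $N^j_n$, respectively to $U^{[n]}$. Moreover the fibres of each stage of $Y\to Y_0$ are projective spaces of dimension at least $k$. If $\xi_a$ is the first Chern class of the $a$-th quotient, then in degrees $\leq k$
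\[
H^*(Y)=H^*(Y_0)[\xi_1,\dots,\xi_k]\supset H^*(U^k)[\xi_1,\dots,\xi_k].
\]

By the Grothendieck--Riemann--Roch theorem, $\kappa_i(\gamma)$ is a nonzero multiple of
\[
\sum_{a=1}^k u_a^*(\gamma)\,\xi_a^{\,i-2},
\]
up to terms of lower degree in the $\xi_a$. For $i=2$ we use here that $\mathrm{ch}_2$ of a family of sheaves of finite length is the class of its support, counted with multiplicity. These sums are power sums in $H^*((U\times\mathbb{CP}^\infty)^k)$, and the monomials with at most $k$ factors in a basis of power sums are linearly independent. This proves injectivity.

For the Hilbert scheme, G\"ottsche's formula holds for open surfaces \cite{GS}, \cite[Theorem 5.2.1]{dCM}. It says that $\sum_{n,i}b_i(U^{[n]})z^iw^n$ equals
\[
\prod_{i\geq1}\prod_{p}\bigl(1-(-1)^pz^{2i-2+p}w^i\bigr)^{-(-1)^pb_p}.
\]
Hence $b_i(U^{[n]})=\dim\TT^i$ for $n\gg0$, and bijectivity follows.
\end{proof}

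\subsection*{Grassmannian correspondences}

\begin{lemma}\label{lem:leray}
Let $N$ parametrize a family of framed sheaves. Let $g\colon Y\to N$ be a proper map whose fibre over $z$ is a Grassmannian $\mathrm{Gr}(j,j+t(z))$, where $t\geq0$ is upper semicontinuous. Let $\cW$ be a bundle of rank $j$ on $Y$ which restricts on the fibres to the tautological bundle or to its dual. Assume that $\kappa\colon\TT\to H^*(\{t\geq a\})$ is bijective in degrees $<k$ for $1\leq a\leq k$. Then $g^*$ identifies $Q^k(N)$ with the quotient of $H^k(Y)$ by the degree $k$ part of the algebra generated by $g^*\kappa(\TT)$ and the Chern classes of $\cW$.
\end{lemma}

\begin{proof}
Let $\lambda$ run over the partitions with at most $j$ parts. On $\mathrm{Gr}(j,j+t)$ the Schur classes $s_\lambda(\cW)$ with $\lambda_1\leq t$ form a basis of the cohomology, and the others vanish. Hence the odd direct images of $\Q$ vanish, and
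\[
R^{2p}g_*\Q=\bigoplus_{|\lambda|=p}\Q_{\{t\geq\lambda_1\}}.
\]
By assumption, the terms $E_2^{i,2p}$ of the Leray spectral sequence with $p>0$ and $i+2p\leq k$ are spanned by classes coming from $Y$. So all differentials leaving them vanish, and
\[
H^k(Y)=H^k(N)\oplus\bigoplus_{\lambda\neq\emptyset}\TT^{k-2|\lambda|}\,s_\lambda(\cW).\qedhere
\]
\end{proof}

\section{Lefschetz and stability theorems}\label{sec:main}

In this section we prove the two theorems of the introduction, beginning with Theorem B. Both proofs are inductions on the cohomological degree.

\subsection*{The Lefschetz theorem}

\begin{theorem}\label{thm:lef}
Let $x\in X$, let $V\subset M_n$ be good, and fix $k$.
\begin{itemize}
\item[(a)] If $\cG$ is a deep complex on $V$ which vanishes on $\partial_x$, then $H^k(V,\cG)=0$ for $n\gg0$.
\item[(b)] If $\cP$ is any deep complex on $V$, then $H^k(V,\cP)\to H^k(V\cap\partial_x,\cP)$ is an isomorphism for $n\gg0$.
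\end{itemize}
\end{theorem}

\begin{proof}
Part (b) follows by applying (a) to the cone of $\cP\to\cP|_{V\cap\partial_x}$, which is deep by Lemma \ref{lem:boundary}. To prove (a) we may assume that $\cG\in\D^{\geq0}$. We argue by induction on $k$, for all such pairs $(V,\cG)$ at once. There is nothing to prove for $k<0$.

\emph{Step 1:} we choose the curves.

Take $c\geq0$ and a triangle \eqref{eq:triangle} for $\cG$ and $k$. Fix $K>2c$, and let $c_0$ be given by Proposition \ref{prop:curve}. Let $C_1,\dots,C_{2K}$ be general curves through $x$ in a high multiple of $H$. They are smooth and connected, no three of them meet outside $x$, and
\[
C_a^2+1-g(C_a)=\tfrac12\,(C_a^2-\omega_X\cdot C_a)\geq c_0 .
\]
By Lemma \ref{lem:deep}(b) we may shrink $V$ so that it is $C_a$-good for every $a$. This does not change $c$.

\emph{Step 2:} we restrict to the sheaves that are bad along every curve.

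Let $\overline{W}\subset\overline{M}_n$ be the common zero locus of the sections given by Theorem \ref{thm:known}(e) for all the curves $C_a$, and put $W=\overline{W}\cap V$. Then $\overline{M}_n\setminus\overline{W}=\pi^{-1}(O)$, where $O\subset M^U_n$ is a union of a bounded number of affine open subsets. Let $\iota\colon V\to\overline{M}_n$ be the inclusion. The complex $R(\pi\iota)_*\cG$ is deep, because $\pi\iota$ is tame. By Lemma \ref{lem:deep}(a) and (P4), for $n\gg0$ we have
\[
H^k_c(\overline{M}_n\setminus\overline{W},R\iota_*\cG)=H^k_c(O,R(\pi\iota)_*\cG)=0 .
\]
So $H^k(V,\cG)$ injects into $H^k(\overline{W},R\iota_*\cG)$. The set $\overline{W}$ is defined by a bounded number of equations, hence $R\iota_*\cG|_{\overline{W}}$ is deep. Moreover $W$ is large in $\overline{W}$. By Lemma \ref{lem:deep}(b) we obtain an injection
\begin{equation}\label{eq:inj1}
H^k(V,\cG)\hookrightarrow H^k(W,\cG).
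\end{equation}

\emph{Step 3:} we pass to a proper covering.

Let $q\colon Y\to V$ be the disjoint union of the schemes $Y_{C_a,\rho}$, for all $a$ and $\rho$, and of the schemes of chains attached to all subsets of $K$ curves. We claim that $W\subset q(Y)\cup\partial_x$.

Let $E\in W\setminus\partial_x$. If $E$ is locally free along some $C_a$, then $E|_{C_a}$ is unstable. For some $\rho$ it has a subsheaf of rank $\rho$ and degree at least $e_\rho$, hence also one of degree exactly $e_\rho$. Otherwise each $C_a$ contains a singular point of $E$ different from $x$. Such a point lies on at most two curves, so we find $K$ distinct singular points on $K$ distinct curves. By enlarging $E$ at these points we get a chain. This proves the claim.

Consequently the morphism $\cG|_W\to(Rq_*q^*\cG)|_W$ is injective on $\cH^0$, and its cone lies in $\D^{\geq0}$. Regard the cone as a complex on $V$. It vanishes on $\partial_x$ by proper base change. It is deep by Lemma \ref{lem:deep}(c) and Propositions \ref{prop:curve} and \ref{prop:points}. By induction its cohomology in degree $k-1$ is zero for $n\gg0$. So $H^k(W,\cG)$ injects into $H^k(q^{-1}(W),q^*\cG)$. The composite of this injection with \eqref{eq:inj1} factors through $H^k(Y,q^*\cG)$. Hence
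\[
H^k(V,\cG)\hookrightarrow H^k(Y,q^*\cG).
\]

\emph{Step 4:} we show that the last group vanishes.

On the schemes $Y_{C_a,\rho}$ this is Proposition \ref{prop:curve}. On a scheme of chains, Lemma \ref{lem:deep}(b) identifies the group with
\[
H^k(Y_B,q^*\cG)=H^{k-1}(B,Rf_*q^*\cG[1]).
\]
By Proposition \ref{prop:points}, the complex $Rf_*q^*\cG[1]$ is deep, lies in $\D^{\geq0}$ and vanishes on $\partial_x$. The induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $V_n$ be good. If no $n_0$ existed, there would be perverse sheaves $\cP_n$ violating the assertion for infinitely many $n$. Put $\cP_n=0$ for the other $n$. The complexes $\cP_n[-d_n]$ lie in $\D^{\geq0}$ and are deep by (P1). This contradicts Theorem \ref{thm:lef}(b).
\end{proof}

\subsection*{The framed case}

The freedom in the choice of coefficients lets us carry the Lefschetz theorem over to the noncompact spaces $N_n$, without any information on their behaviour at infinity.

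\begin{proposition}\label{prop:framed}
Let $x\in U$ and fix $k$. The restriction map $H^k(N_n)\to H^k(N_n^1(x))$ is injective for $n\gg0$.
\end{proposition}

\begin{proof}
Let $V$ be $D$-good, let $N'\subset N_n$ be its preimage, and let $g\colon N'\to V$ be the forgetful map. The fibres of $N_n\to M_n$ have bounded dimension, so $N'$ is large and $g$ is tame. The constant sheaf on $N_n$ lies in $\pD^{\geq\nu_n}$ by (P2), hence it is deep. Thus $H^k(N_n)\cong H^k(N')$, and $\cP=Rg_*\Q$ is deep.

Consider the smooth morphism $V\to\mathfrak{C}_D\times\mathrm{Mat}_x$ of Lemma \ref{lem:smooth}. Up to the quotient by the scalar action of the $r$-th roots of unity, $g$ is the pull-back of the point $F$ of the first factor. The locus $\partial_x$ is pulled back from the second factor. By smooth base change and the K\"unneth formula, the formation of $Rg_*\Q$ commutes with restriction to $\partial_x$. Theorem \ref{thm:lef}(b) for $\cP$ therefore says that $H^k(N')\to H^k(N'\cap N_n^1)$ is an isomorphism. The proposition follows.
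\end{proof}

\begin{theorem}\label{thm:stable}
Let $x\in U$ be very general, and fix $k$ and $j$. For $n\gg0$ the map $\kappa\colon\TT^k\to H^k(N_n^j(x))$ is bijective.
\end{theorem}

\begin{proof}
For given $n$ and $j$, the sets $N_n^j(x)$ form an algebraic family over $U$. By generic base change, their cohomology groups form local systems over a dense Zariski open subset of $U$, compatibly with the restriction maps from $H^*(N_n)$. We call $x$ \emph{very general} if it lies in all these open subsets. Such points are dense in the classical topology. The ranks of the restriction maps and of $\kappa$, and the Betti numbers of $N_n^j(x)$, are the same for all of them. In particular all the lower bounds for $n$ below are independent of the very general point $x$.

Injectivity is Lemma \ref{lem:indep}. We prove that $Q^k(N_n^j)=0$ by induction on $k$, assuming the theorem in all smaller degrees and for all $j$.

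\emph{Step 1:} we compare different second Chern classes.

For $j\geq1$ let $Y_j(x)$ be the scheme of inclusions of framed sheaves $E\subset E'$ with $E\in N_n$ and $E'/E\cong\C_x^{\oplus j}$. The quotients $E'/E$ form a bundle $\cW$ of rank $j$. There are proper surjections
\[
N_n^j\longleftarrow Y_j(x)\longrightarrow N_{n-j}^{j-r}.
\]
Their fibres are the Grassmannians of $j$-dimensional subspaces of $\Ext^1(\C_x,E)$, and of $j$-dimensional quotients of $E'\otimes\C_x$. The classes $\kappa_i(\gamma)$ of $E$ and $E'$ differ by $\mathrm{ch}_{i-2}(\cW)\,\gamma|_x$. So the two sets of tautological classes, together with the Chern classes of $\cW$, generate the same algebra. We apply Lemma \ref{lem:leray} to both maps and get, for $n\gg0$,
\begin{equation}\label{eq:recursion}
Q^k(N_n^j)\cong Q^k(N_{n-j}^{j-r}).
\end{equation}
It is therefore enough to prove that $Q^k(N_n)=0$ for $n\gg0$.

By Proposition \ref{prop:framed} and the case $j=1$ of \eqref{eq:recursion}, we have injections
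\[
\psi_x\colon Q^k(N_n)\hookrightarrow Q^k(N_n^1)\cong Q^k(N_{n-1}).
\]
These spaces are finite-dimensional. So there is $n_0$ such that $\psi_x$ is bijective for all $n>n_0$ and all very general $x$. By construction, $\psi_x[y']=[y]$ means that the pull-backs of $y'$ and $y$ to $Y_1(x)$ differ by a polynomial in $c_1(\cW)$ and the tautological classes.

\emph{Step 2:} we represent a homology class by extensions.

Fix $n\geq n_0$, a class $y_0\in H^k(N_n)$, and a class $\zeta\in H_k(N_n)$ on which all tautological classes vanish. We must show that $\langle y_0,\zeta\rangle=0$.

Choose $m$ large with respect to $n$ and $k$, and fix a sequence \eqref{eq:onD}. The morphisms $\sigma\colon A\to E$ with $\alpha\circ\sigma|_D=\sigma_0$ form an affine bundle over $N_n$. The cokernel of $\sigma$ is torsion free, unless $\sigma$ drops rank along a curve disjoint from $D$. By the Hodge index theorem there are only finitely many such irreducible curves. For large $m$ the values of $\sigma$ at any $k+1$ points of $U$ can be prescribed. So the bad $\sigma$ have codimension greater than $k$ in every fibre, and removing them does not change $H_k$.

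It follows that $\zeta$ is the image of a class $\tilde\zeta\in H_k(\Pi)$ under a map $\varphi_0\colon\Pi\to N_n$, where $\Pi$ is a compact polyhedron which parametrizes extensions
\[
0\longrightarrow A\longrightarrow E\longrightarrow I_Z\otimes L'\longrightarrow0,\qquad Z\subset U,
\]
restricting to \eqref{eq:onD} on $D$.

\emph{Step 3:} we add points near $D$.

The subschemes $Z$ parametrized by $\Pi$ lie in a compact subset of $U$. Since $U$ is not compact, we can choose distinct very general points $x_1,\dots,x_K$ outside this subset. We choose them so that no nonzero section of $J$ vanishes at all of them. We also take $K$ so large that $Q^k(P^s_{n+K})=0$, which is possible by Lemmas \ref{lem:ext} and \ref{lem:indep}.

Let $E_a\subset E$ be the preimage of $I_{Z\cup\{x_1,\dots,x_a\}}\otimes L'$. It is $\mu$-stable and framed, so it defines a map $\varphi_a\colon\Pi\to N_{n+a}$. The pair $(\varphi_a,\varphi_{a-1})$ maps $\Pi$ to $Y_1(x_a)$, and the pull-back of $\cW$ is trivial. In particular the homomorphism $\varphi_a^*\circ\kappa$ does not depend on $a$.

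Choose successively classes $y_a\in H^k(N_{n+a})$ with $\psi_{x_a}[y_a]=[y_{a-1}]$. Then $\varphi_a^*y_a-\varphi_{a-1}^*y_{a-1}$ lies in $\varphi_0^*\kappa(\TT^k)$, and therefore
\[
\langle y_0,\zeta\rangle=\langle\varphi_K^*y_K,\tilde\zeta\rangle .
\]
Finally, $\varphi_K$ factors through $P^s_{n+K}$, on which every class of degree $k$ is tautological. So $\varphi_K^*y_K$ lies in $\varphi_0^*\kappa(\TT^k)$ as well, and the pairing is zero.
\end{proof}

\begin{proof}[Proof of Theorem A]
The assertions on cohomology follow from Theorem \ref{thm:stable} with $j=0$ and from Lemma \ref{lem:indep}. The open subset $N'\subset N_n$ from the proof of Proposition \ref{prop:framed} is smooth of dimension $\nu_n$, and its complement is negligible. By the local description of $N_n$ in Section \ref{sec:prel}, for $n\gg0$ the scheme $N_n$ is a local complete intersection of pure dimension $\nu_n$, and it is normal by Serre's criterion. It is nonempty and connected because $H^0(N_n)=\TT^0=\Q$. Hence it is irreducible.
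\end{proof}

\begin{example}
Let $D\subset\mathbb{CP}^2$ be a smooth curve of genus $g$, and let $F$ be any bundle of rank $r\geq2$ on $D$ whose determinant is a power of $\cO_D(1)$. Then $b_1=b_3=0$ and $b_2=2g$, so the limit of the Poincar\'e polynomials of $N_n$ is
\[
\prod_{i\geq1}(1-z^{2i})^{-(2g+1)} .
\]
For a line with the trivial framing, this agrees with the limit of the Poincar\'e polynomials of the spaces $\mathcal{M}(r,n)$. \triend
\end{example}

\end{document}
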